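# How many quadrature points does a two-level mixed model need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum likelihood in mixed models with $m$ independent groups when the marginal likelihood is approximated by adaptive Gauss–Hermite quadrature with $k$ points per dimension. Existing rates for this method hold $k$ fixed and require every group to be large. For a class of generalized linear mixed models that includes logistic and Poisson regression with random slopes, we bound the error for every $k$, every data set and arbitrary group sizes. The bound shows that $O(\log^2 m)$ points always suffice. For the logistic random intercept model with group size $n$ and variance $\sigma^2$, we then find the number of points beyond which the approximate and exact estimators agree, including its leading constant. This number has a phase transition at $\sigma^2\log m=\log^2 n$. It has order $\log m/\log n$ below the transition and $\log^2m/\log n$ above it, so it jumps from order $\log n$ to order $\log^3n$. The jump occurs when the number of groups with all responses equal passes $\sqrt m$.

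## 1. Introduction

### 1.1 Approximate integration with many small groups

The likelihood of a two-level mixed model is a product of $m$ integrals, which software usually approximates by adaptive quadrature. The analyst must choose the number of points $k$, and conclusions can depend on this choice (Lesaffre and Spiessens, 2001). Bilodeau, Stringer and Tang (2026) study this question when $m$ is a fixed power of the smallest group size, where a large enough fixed $k$ reproduces exact likelihood inference. They advise increasing $k$ until the inferences stop changing.

The choice of $k$ matters most when groups are small and numerous. The simulations of those authors, for example, have at least 1000 groups of size at most 10. Expansions in the group size give no guarantee in that situation. In this paper we let $k$, $m$ and the group sizes vary together, and determine the point at which the inferences stop changing.

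### 1.2 The number of quadrature points

Theorem 1 in Section 3.1 bounds the relative error for a group in terms of $k$ and one computable number, the largest approximate posterior standard deviation of a linear predictor. It requires no lower bound on the group sizes, no eigenvalue condition on the design, and no assumption on how the data were generated.

Our main result, Theorem 2 in Section 4, gives the sharp threshold $k^*$ for the logistic random intercept model. The answer depends on $t=\sigma\sqrt{\log m}/\log n$. The principal cases are as follows, where $h_{\min}$ is the smallest curvature of the log-integrand at its mode.

| Regime | Threshold $k^*$ |
|---|---|
| $t<1$ and $\log m/\log n\to\infty$ | $3\sigma^{-2}\big(\log n-\sqrt{\log^2n-\sigma^2\log m}\big)$ |
| $1<t\le2$ | $(\sigma\sqrt{\log m}-\log n)^2\log n/(4\sigma^2)$ |
| $t\to\infty$ and $\log m=o(n)$ | $\sigma^2\log^2m/(4\pi^2\log n)$ |
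| $n$ fixed | $\log^2m/(16\pi^2h_{\min})$ |

As $t\to0$ the first line becomes $\frac32\log m/\log n$, the growth rate recommended by Stringer and Bilodeau (2022). No rule of that order is valid when $t>1$. Ordinary designs fall on both sides: $(m,n,\sigma)=(1000,100,1)$ gives $t\approx0.6$, while $(1000,10,2)$ gives $t\approx2.3$.

### 1.3 Technical approach and related work

Liu and Pierce (1994), Jin and Andersson (2020) and Bilodeau, Stringer and Tang (2024) give error rates for fixed $k$ and a concentrating integrand. Bianconcini (2014) and Bilodeau, Stringer and Tang (2026) carry such rates over to estimators, complementing the exact theory of Jiang, Wand and Bhaskaran (2022). Ogden (2017) and Griebel et al. (2019) give general sufficient conditions in terms of the error in the score, and the latter allow a growing number of non-adaptive points. Kabaila and Ranathunga (2019) bound the error for a single logistic group. Nicosia (2026) shows that increasing $k$ need not give consistency when the curvature at the mode can vanish. Rabe-Hesketh, Skrondal and Pickles (2002) and Joe (2008) study accuracy numerically. We know of no earlier necessary and sufficient growth rate for $k$.

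We use the classical contour formula for the quadrature remainder (Barrett, 1961; Donaldson and Elliott, 1972). Wang and Zhang (2023) use it to prove root-exponential convergence for a fixed analytic integrand, and Hu and Yu (2026) study the competition between resolution and range in Hermite approximation. Our control of the integrand is a complex version of the self-concordance bounds of Bach (2010).

The main difficulty is necessity. The integrand changes with $n$, and the errors in the score could cancel across groups. We identify three sources of error and show that the dominant one does not cancel:

- Below the transition, it is the skewness of rare groups with extreme random effects.
- Just above the transition, it is posterior mass lying beyond the outermost quadrature point.
- Further above, it is the spacing of the points in groups whose responses are all equal.

## 2. Preliminaries

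Throughout, $c$ and $C$ are positive constants that do not depend on $k$, $m$, the group sizes or the data.

### 2.1 Two-level mixed models

Group $i\le m$ has a random effect $u_i\sim N(0,\Sigma)$ in $\mathbb R^d$, with $\Sigma$ positive definite. Given $u_i$, the responses $y_{ij}$, $j\le n_i$, are independent with densities $\exp\{-\psi_{ij}(x_{ij}^{T}\beta+v_{ij}^{T}u_i)\}$. The function $\psi_{ij}$ depends on $y_{ij}$ and on any dispersion parameter. We collect the parameters in $\theta\in\Theta$. The group likelihood is $p_i(\theta)=\int p_i(u;\theta)\,du$, where $p_i(u;\theta)$ is the joint density of the responses and the random effect.

**Assumption 1.** Each $\psi_{ij}$ has $\psi_{ij}''>0$ on $\mathbb R$ and extends analytically to $|\operatorname{Im}\eta|\le1$, where $|\psi_{ij}'''|\le|\psi_{ij}''|$.

**Assumption 2.** There is $S<\infty$ with $v_{ij}^T\Sigma v_{ij}\le S^2$ for all $i$, $j$ and $\theta\in\Theta$.

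Assumption 1 holds for Gaussian responses, for binomial responses with the logit link, and for Poisson, negative binomial and Gamma responses with the log link. Indeed $\psi'''/\psi''$ is then $0$, $\pm1$ or a real translate of $-\tanh(\eta/2)$.

### 2.2 Fixed quadrature

Let $\phi$ be the standard normal density, $\mathrm{He}_k$ the monic Hermite polynomial, and $\nu=k+\frac12$. The zeros $z_a$ of $\mathrm{He}_k$ lie in $(-2\sqrt\nu,2\sqrt\nu)$. The Gauss–Hermite rule $Q_kG=\sum_aW_aG(z_a)$ has positive weights and is exact when $G/\phi$ is a polynomial of degree below $2k$. Write $R_kG=\int G-Q_kG$. In dimension $d$ we use the same symbols for the product rule.

Hermite interpolation gives
$$R_k(g\phi)=\int \mathrm{He}_k(x)^2\phi(x)\frac{g^{(2k)}(\zeta_x)}{(2k)!}\,dx,\qquad|\zeta_x|\le\max(|x|,2\sqrt\nu).\tag{2.1}$$
So the rule never overestimates when $g^{(2k)}\ge0$. Taking $g=e^{(1-\lambda)z^2/2}$ and integrating over $\lambda\in(0,1)$ gives
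$$\sum_aW_a/(1+z_a^2)\le C.\tag{2.2}$$

### 2.3 Adaptive quadrature

Let $\hat u_i$ maximize $p_i(u;\theta)$, let $H_i=-\nabla_u^2\log p_i(\hat u_i;\theta)$, and let $A_iA_i^T=H_i^{-1}$. The adaptive approximation is
$$\tilde p_i(\theta)=|\det A_i|\,Q_k\{z\mapsto p_i(\hat u_i+A_iz;\theta)\}.$$
Let $\hat\theta$ and $\tilde\theta_k$ be global maximizers over $\Theta$ of $\prod_ip_i$ and $\prod_i\tilde p_i$. Put $s_i^2=\max_jv_{ij}^TH_i^{-1}v_{ij}$, which is at most $S^2$.

## 3. Theoretical Guarantees

### 3.1 Approximation error for adaptive quadrature

**Theorem 1.** *Under Assumptions 1 and 2 there are $c,C$, depending only on $d$ and $S$, such that for every data set, every $\theta\in\Theta$ and all $1\le j\le k$,*
$$\Big|\frac{\tilde p_i(\theta)}{p_i(\theta)}-1\Big|\le C\min\Big\{e^{-c\min(k,\sqrt k/s_i)},\ (Cjs_i^2)^{j/3}\Big\}.$$

*Proof.* See Appendix B. ∎

When $s_i^2$ has order $1/n_i$, the second bound gives a rate $n_i^{-k/3}$ with explicit dependence on $k$. The first bound is informative for groups of any size.

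**Corollary 1.** *For each $D>0$ there is $C=C(d,S,D)$ such that, if $m\ge2$ and $k\ge C\log^2m$, then for every data set and all group sizes*
$$\sup_{\theta\in\Theta}\Big|\sum_i\log\tilde p_i(\theta)-\sum_i\log p_i(\theta)\Big|\le m^{-D}.$$

*Proof.* Use $s_i\le S$ in the first bound and sum over groups. ∎

Every likelihood ratio statistic, profile log-likelihood and log posterior density is then reproduced to within $O(m^{-D})$. Also, $\tilde\theta_k$ maximizes the exact log-likelihood to within $2m^{-D}$.

### 3.2 Convergence of the approximate maximum likelihood estimator

For sharp results we take the logistic random intercept model
$$Y_i\mid\eta_i\sim\mathrm{Binomial}\{n,b'(\eta_i)\},\qquad\eta_i\sim N(\beta,\sigma^2),\qquad b(\eta)=\log(1+e^\eta).\tag{3.1}$$
Here $n=n(m)\ge2$ is arbitrary. The set $\Theta$ is a compact rectangle in $\mathbb R\times(0,\infty)$ with the fixed true value $\theta=(\beta,\sigma)$ in its interior. Quantities are evaluated at the true value unless stated otherwise.

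We index groups by their count $y$. The integrand is
$$F_y(\eta)=\binom ny e^{y\eta-nb(\eta)}\sigma^{-1}\phi\{(\eta-\beta)/\sigma\},$$
with integral $p_y$, mode $\hat\eta_y$ and curvature $h_y=\sigma^{-2}+nb''(\hat\eta_y)$. Define
$$r_y=\log(\tilde p_y/p_y),\qquad B_k=\sum_yp_y\nabla_\theta r_y.$$
Thus $B_k$ is the bias of the approximate score for one group.

**Lemma 1.** *The Fisher information $I_n$ of one group satisfies $cI\preceq I_n\preceq CI$, and $\sqrt m\,I_n^{1/2}(\hat\theta-\theta)$ is asymptotically standard normal. If $k\to\infty$ as $m\to\infty$, then*
$$\tilde\theta_k-\hat\theta=\{I_n^{-1}+o_p(1)\}\{B_k+o_p(m^{-1/2})\},$$
*and the approximate observed information at $\tilde\theta_k$ is $m\{I_n+o_p(1)\}$.*

*Proof.* See Appendix C. ∎

The choice of $k$ is therefore governed by the size of $\sqrt m\|B_k\|$. When this tends to zero, approximate Wald intervals have the nominal coverage. When it diverges, the coverage of the approximate Wald confidence region tends to zero.

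## 4. Sharp Thresholds for the Logistic Model

### 4.1 The bias of the approximate score

Write $\ell=\log n$ and $h_{\min}=\min_yh_y$. As $n\to\infty$, $h_{\min}\sim\ell/\sigma^2$.

**Proposition 1.** *Let $n\to\infty$, and let $q\to\infty$ be integers with $\limsup\sigma^2q/\ell<1$. Then $\log\|B_{3q}\|$ and $\sup_{k\ge3q}\log\|B_k\|$ both equal $-q\ell+\sigma^2q^2/2+o(q\ell)$.*

For larger $k$, define
$$T(x)=\min_{g\ge1}\Big(x\sqrt g+\frac{x^2}{2g}\Big)=\begin{cases}x+x^2/2,&x\le1,\\ \frac32x^{4/3},&x\ge1,\end{cases}\qquad\Lambda(x)=\tfrac12+\min\{T(x),\pi x/2\},$$
$$\Psi_n(\omega)=\omega\Big(\frac\pi2+\arctan\frac\omega n\Big)-\frac n2\log\Big(1+\frac{\omega^2}{n^2}\Big).$$
The function $\Lambda$ is continuous and strictly increasing, and $T(x)<\pi x/2$ exactly when $0<x<(\pi/3)^3$. The function $\Psi_n$ is convex, with $\pi\omega/2\le\Psi_n(\omega)\le\pi\omega$.

**Proposition 2.** *Suppose $\beta\ne0$, and put $x_k=2\sigma\sqrt k/\ell^{3/2}$.*

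1. *If $n\to\infty$ and $x_k\to x\in(0,\infty)$, then $\log\|B_k\|\le-\{\Lambda(x)+o(1)\}\ell^2/\sigma^2$, with equality when $x\ne(\pi/3)^3$.*
2. *If $x_k\to\infty$, then $\log\|B_k\|\sim-\Psi_n(2\sqrt{kh_{\min}})$. Here $n$ may be bounded or unbounded.*

The proofs are in Appendices D and E.

### 4.2 The number of quadrature points

**Definition 1.** A sequence $k^*$ is a *sharp threshold* if, for every $\varepsilon>0$, both of the following hold in probability:

- $\sqrt m\|\tilde\theta_k-\hat\theta\|\to0$ for every sequence $k\ge(1+\varepsilon)k^*$;
- $\sqrt m\|\tilde\theta_k-\hat\theta\|\to\infty$ for some sequence $k\ge(1-\varepsilon)k^*$.

**Theorem 2.** *In model (3.1) with $\beta\ne0$, let $m\to\infty$ and $t=\sigma\sqrt{\log m}/\log n$. The following are sharp thresholds.*

*(a) If $\log m/\log n\to\infty$ and $\limsup t<1$,*
$$k^*=\frac{3\log n}{\sigma^2}\Big(1-\sqrt{1-t^2}\Big).$$

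*(b) If $t\to t_0\in(1,\infty)$, then $k^*=\xi(t_0)^2\log^3n/(4\sigma^2)$, where*
$$\xi(t)=\begin{cases}t-1,&1<t\le2,\\ \{(t^2-1)/3\}^{3/4},&2\le t\le\sqrt{1+\pi^4/27},\\ (t^2-1)/\pi,&t\ge\sqrt{1+\pi^4/27}.\end{cases}$$

*(c) If $t\to\infty$, then $k^*=\omega_*^2/(4h_{\min})$, where $\Psi_n(\omega_*)=\frac12\log m$.*

*In particular, $k^*\asymp\log m/\log n$ in (a), and $k^*\asymp\log^2m/\log n$ in (b) and (c).*

*Proof.* In each case $k^*\to\infty$, and we may take $\varepsilon$ small. By Lemma 1 it suffices to compare $-\log\|B_k\|$ with $\frac12\log m=t^2\ell^2/(2\sigma^2)$.

In (a), $k^*/3$ is the smaller root of $q\ell-\sigma^2q^2/2=\frac12\log m$. The left side has derivative at least $c\ell$ near that root. Apply Proposition 1 with $q=\lfloor(1+\varepsilon)k^*/3\rfloor$ and with $q=\lceil(1-\varepsilon)k^*/3\rceil$.

In (b), $\Lambda\{\xi(t_0)\}=t_0^2/2$. If $k\ge(1+\varepsilon)k^*$, every subsequence has a further subsequence on which $x_k$ tends to a limit in $(\xi(t_0),\infty]$. Proposition 2 then gives $\sqrt m\|B_k\|\to0$. For the converse, let $x_k$ converge to a value slightly below $\xi(t_0)$ and different from $(\pi/3)^3$.

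In (c), $x_k\to\infty$ whenever $k\ge(1-\varepsilon)k^*$. Apply Proposition 2(2), noting that $\Psi_n(\lambda\omega)\ge\lambda\Psi_n(\omega)$ for $\lambda\ge1$. ∎

The last two lines of the table in Section 1.2 follow from (c), because $\Psi_n(\omega)\sim\pi\omega/2$ when $\omega=o(n)$ and $\Psi_n(\omega)\sim\pi\omega$ when $n=o(\omega)$. The case of fixed $n$ shows that the order $\log^2m$ in Corollary 1 cannot be improved.

## 5. Discussion and extensions

The transition has a simple interpretation. For large $n$, a group has all responses equal with probability $\exp\{-(1+o(1))\ell^2/(2\sigma^2)\}$. The expected number of such groups is therefore $m^{1-1/(2t^2)+o(1)}$, which passes $\sqrt m$ at $t=1$. Their posteriors have curvature of order only $\log n$. Below the transition they are too few to affect the estimator, and above it they determine $k$. The bound in Theorem 1 is group-specific, so it also justifies spending the extra points only on groups with large $s_i$.

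Our results have three limitations:

- Theorem 1 allows covariates, random slopes and unequal groups, but the sharp constants are proved only for model (3.1).
- We have not described the critical window $t\to1$.
- The thresholds are first-order limits on a logarithmic scale. They should not be read as finite-sample prescriptions.

## References

Bach, F. (2010). Self-concordant analysis for logistic regression. *Electron. J. Stat.* 4, 384–414.

Barrett, W. (1961). Convergence properties of Gaussian quadrature formulae. *Comput. J.* 3, 272–277.

Bianconcini, S. (2014). Asymptotic properties of adaptive maximum likelihood estimators in latent variable models. *Bernoulli* 20, 1507–1531.

Bilodeau, B., Stringer, A. and Tang, Y. (2024). Stochastic convergence rates and applications of adaptive quadrature in Bayesian inference. *J. Amer. Statist. Assoc.* 119, 690–700.

Bilodeau, B., Stringer, A. and Tang, Y. (2026). Asymptotics of numerical integration for two-level mixed models. *Bernoulli* 32, 2594–2618.

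Donaldson, J. D. and Elliott, D. (1972). A unified approach to quadrature rules with asymptotic estimates of their remainders. *SIAM J. Numer. Anal.* 9, 573–602.

Griebel, M., Heiss, F., Oettershagen, J. and Weiser, C. (2019). Maximum approximated likelihood estimation. arXiv:1908.04110.

Hu, H. and Yu, H. (2026). Scaling optimized Hermite approximation methods. *SIAM J. Numer. Anal.* 64, 125–147.

Jiang, J., Wand, M. P. and Bhaskaran, A. (2022). Usable and precise asymptotics for generalized linear mixed model analysis and design. *J. R. Stat. Soc. B* 84, 55–82.

Jin, S. and Andersson, B. (2020). A note on the accuracy of adaptive Gauss–Hermite quadrature. *Biometrika* 107, 737–744.

Joe, H. (2008). Accuracy of Laplace approximation for discrete response mixed models. *Comput. Statist. Data Anal.* 52, 5066–5074.

Kabaila, P. and Ranathunga, N. (2019). On adaptive Gauss–Hermite quadrature for estimation in GLMM's. In *Statistics and Data Science*. Springer.

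Lesaffre, E. and Spiessens, B. (2001). On the effect of the number of quadrature points in a logistic random effects model: an example. *J. R. Stat. Soc. C* 50, 325–335.

Liu, Q. and Pierce, D. A. (1994). A note on Gauss–Hermite quadrature. *Biometrika* 81, 624–629.

Nicosia, A. (2026). Inconsistent likelihood maximization by adaptive quadrature at vanishing curvature. arXiv:2612.37282.

Ogden, H. E. (2017). On asymptotic validity of naive inference with an approximate likelihood. *Biometrika* 104, 153–164.

Olver, F. W. J. (1974). *Asymptotics and Special Functions*. Academic Press.

Rabe-Hesketh, S., Skrondal, A. and Pickles, A. (2002). Reliable estimation of generalized linear mixed models using adaptive quadrature. *Stata J.* 2, 1–21.

Stringer, A. and Bilodeau, B. (2022). Fitting generalized linear mixed models using adaptive quadrature. arXiv:2202.07864v1.

Wang, H. and Zhang, L. (2023). Convergence analysis of Hermite approximations for analytic functions. arXiv:2312.07940.

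## Appendix A. Supporting results on the quadrature remainder

Define
$$\Phi(z)=\int_0^\infty w^ke^{-w^2/2+iwz}\,dw,\qquad E(z)=(-1)^k\frac{\Phi(z)}{\Phi(-z)},\qquad M=\frac E{1+E}.$$

**Lemma 2.** *Fix $\varepsilon\in(0,1)$ and let $k$ be large. Uniformly on $|\operatorname{Re}z|\le(2-\varepsilon)\sqrt\nu$,*
$$E(z)=(-1)^k\exp\Big(i\int_0^z\sqrt{4\nu-w^2}\,dw\Big)\{1+O(1/k)\}.\tag{A.1}$$
*Every unit interval in $[0,(2-\varepsilon)\sqrt\nu]$ contains a point $X$ with $E(\pm X)=1$.*

*For such an $X$, let $\Gamma$ be a simple path from $-X$ to $X$ that begins and ends with vertical sides and otherwise lies in $|\operatorname{Re}z|\le X$, $\operatorname{Im}z\ge C/\sqrt k$. Let $G$ be real on $\mathbb R$ and analytic on the region enclosed by $\Gamma$ and its conjugate. Then*
$$R_kG=2\operatorname{Re}\int_\Gamma GM\,dz+O\Big\{\sup_{|x|\ge X}(1+x^2)|G(x)|\Big\},\tag{A.2}$$
$$|M(x+iv)|\le C\exp\big(-v\sqrt{4\nu-x^2}\big)\quad\text{on }\Gamma.\tag{A.3}$$

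*Proof.* Integration by parts shows that $\chi=e^{z^2/4}\Phi$ solves $\chi''+(\nu-z^2/4)\chi=0$. It is the solution that decays as $\operatorname{Im}z\to+\infty$. Put $\vartheta(z)=\int_0^z\sqrt{\nu-w^2/4}\,dw$.

We use the Liouville–Green theorem (Olver, 1974, Chapter 6, Theorem 11.1). Along a path from infinity on which $\operatorname{Im}\vartheta$ is monotone, it gives
$$\chi=C_k(\nu-z^2/4)^{-1/4}e^{i\vartheta}(1+\delta),\qquad|\delta|\le e^{\mathcal V}-1,$$
where $\mathcal V=\int|f^{-1/4}(f^{-1/4})''\,dz|$ and $f=\nu-z^2/4$. Vertical lines in the stated strip are such paths, since $\operatorname{Re}\sqrt f>0$. Scaling gives $\mathcal V=O(1/k)$ on them. As $\vartheta$ is odd, (A.1) follows. On the real line $|E|=1$ and $E(-x)=1/E(x)$, so $X$ exists by continuity of the phase.

The Fourier transform of $\mathrm{He}_k\phi$ is $(-iw)^ke^{-w^2/2}$. Hence $2\pi\mathrm{He}_k\phi=(-i)^k\{\Phi(z)+(-1)^k\Phi(-z)\}$. For $\operatorname{Im}z>0$, exactness of the rule gives
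$$\int\frac{\phi(x)\,dx}{z-x}-\sum_a\frac{W_a\phi(z_a)}{z-z_a}=\frac1{\mathrm{He}_k(z)}\int\frac{\mathrm{He}_k(x)\phi(x)}{z-x}\,dx=-2\pi i\,\phi(z)M(z).$$
The first integral extends to an entire function. So the only poles of $M$ are the $z_a$, with residues $W_a/(2\pi i)$. Also $M(\bar z)=1-\overline{M(z)}$. The residue theorem now gives
$$\int_{-X}^XG-\sum_{|z_a|<X}W_aG(z_a)=2\operatorname{Re}\int_\Gamma GM\,dz.$$
The remaining points are bounded by (2.2), proving (A.2).

Since $\operatorname{Re}\sqrt f\ge\sqrt{\operatorname{Re}f}$, (A.1) gives the bound (A.3) for $E$. Finally, $|1+E|\ge\frac12$ on $\Gamma$. Indeed $|E|\le\frac12$ at heights above $C/\sqrt k$, and $\arg E=o(1)$ on the sides below that height. ∎

**Lemma 3.** *Let $0<s\le S$. Let $G$ be real on $\mathbb R^d$ and analytic for $|\operatorname{Im}z|\le1/(4s)$, with*
$$|G(x+iv)|\le C_0\exp\{3|v|^2-c_0\min(|x|^2,|x|/s)\}.$$

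*(a) Then $|R_kG|\le Ce^{-c\min(k,\sqrt k/s)}$.*

*(b) Suppose also that $|G/\phi|\le C_0e^{C_0s|z|^3}$ for complex $|z|\le1/(4s)$. Let $\mathcal T_j$ be the Taylor polynomial of $G/\phi$ of degree $2j-1$. If $js^2\le1/64$, then $|R_k(G-\phi\mathcal T_j)|\le(Cjs^2)^{j/3}$ for every $k$.*

*In particular, $|R_kG|\le(Cjs^2)^{j/3}$ for all $1\le j\le k$ under the conditions of (b).*

*Proof.* (a) For bounded $k$ the claim follows from (2.2). For large $k$ and $d=1$, apply Lemma 2 with $X\in[\sqrt\nu-1,\sqrt\nu]$ and a rectangular path of height $a=\frac14\min(1/s,\sqrt k)$. On this path $e^{3v^2}|M|\le Ce^{-v\sqrt k/2}$. The top therefore contributes $O(e^{-a\sqrt k/2})$. The sides and tails contribute $O(e^{-c\min(k,\sqrt k/s)})$.

For $d>1$, replace integration by quadrature one coordinate at a time. After dividing $c_0$ by $d$, the envelope is dominated by a product of one-dimensional envelopes. The other coordinates then contribute a bounded factor by (2.2).

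(b) Put $\varrho=(j/s)^{1/3}\le1/(4s)$. By Cauchy's estimate, the homogeneous part of $G/\phi$ of degree $D$ is at most $C^j(|x|/\varrho)^D$. Hence, for real $x$,
$$|G-\phi\mathcal T_j|\le C^j(|x|/\varrho)^{2j}\phi+|G|\mathbf 1\{|x|>\varrho/2\}.$$
By (2.1), both the integral and the quadrature of the first term are at most $(Cj/\varrho^2)^j$. By (2.2), those of the second are at most $Ce^{-c\varrho^2}\le(Cj/\varrho^2)^j$. Since $j/\varrho^2=(js^2)^{1/3}$, (b) follows.

For $j\le k$ the rule integrates $\phi\mathcal T_j$ exactly. If $js^2>1/64$, the final claim follows from (a) by enlarging $C$. ∎

## Appendix B. Proof of Theorem 1

Drop the index $i$, and put $V(z)=\log p(\hat u)-\log p(\hat u+Az)$. The relative error is $-R_ke^{-V}/\int e^{-V}$. We have $V(0)=0$, $\nabla V(0)=0$, $\nabla^2V(0)=I$ and
$$\nabla^2V(z)=A^T\Sigma^{-1}A+\sum_j\psi_j''(\hat\eta_j+a_j^Tz)a_ja_j^T,\qquad|a_j|\le s,$$
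where $a_j=A^Tv_j$ and $\hat\eta_j$ is the linear predictor at the mode. If $s=0$ the rule is exact, so assume $s>0$.

Assumption 1 and Gronwall's inequality give, for real $\eta$ and $|\operatorname{Im}\zeta|\le1$,
$$|\psi_j''(\eta+\zeta)-\psi_j''(\eta)|\le\psi_j''(\eta)(e^{|\zeta|}-1).$$
For real $\zeta$ they also give $\psi_j''(\eta+\zeta)\ge e^{-|\zeta|}\psi_j''(\eta)$. Integrating twice along rays yields
$$V(x)\ge\tfrac13\min(|x|^2,|x|/s)\ \text{ on }\mathbb R^d,\qquad|V(z)-\tfrac12z^Tz|\le Cs|z|^3\ \text{ for }|z|\le1/(4s).$$
In particular $\int e^{-V}\ge c$.

It remains to control $V$ off the real space. Let $D_j(w)=\psi_j(\hat\eta_j+w)-\psi_j(\hat\eta_j)-w\psi_j'(\hat\eta_j)$, so that $\sum_jD_j(a_j^Tx)\le V(x)$. If $|w|\ge1$, then
$$D_j(w)\ge\psi_j''(\hat\eta_j+w)\int_0^1\lambda e^{-\lambda}d\lambda\ge\tfrac14\psi_j''(\hat\eta_j+w).$$
If $|w|\le1$, then $\psi_j''(\hat\eta_j+w)\le e\,\psi_j''(\hat\eta_j)$. Therefore
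$$v^T\nabla^2V(x)v\le e|v|^2+4s^2|v|^2V(x).$$
For $|v|\le1/(4s)$, Taylor's formula in the imaginary direction now gives
$$\operatorname{Re}V(x+iv)\ge V(x)-\tfrac12e^{1/4}v^T\nabla^2V(x)v\ge\tfrac12V(x)-2|v|^2.\tag{B.1}$$
Lemma 3 applies to $G=e^{-V}$ and proves the theorem. ∎

## Appendix C. Proof of Lemma 1

The mode satisfies $nb'(\hat\eta_y)=y+(\beta-\hat\eta_y)/\sigma^2$. Considering separately the cases $\hat\eta_y\le\min(0,\beta)$, $\hat\eta_y\ge\max(0,\beta)$ and the remaining range gives
$$h_y\ge c\{1+\min(y,n-y)\},\qquad h_y\ge cne^{-|\hat\eta_y|},\qquad|\hat\eta_y|\le C\ell.\tag{C.1}$$
Implicit differentiation gives
$$\partial_\beta\hat\eta_y=\frac1{\sigma^2h_y},\qquad\partial_\sigma\hat\eta_y=\frac{2(\hat\eta_y-\beta)}{\sigma^3h_y},\qquad\nabla h_y=\nabla\sigma^{-2}+nb'''(\hat\eta_y)\nabla\hat\eta_y.\tag{C.2}$$
Let $U_y=1+|\hat\eta_y|$ at the true parameter. By (C.2) and Gronwall's inequality, $|\hat\eta_y|\le CU_y$ throughout $\Theta$.

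**Derivatives of the error.** With $s=h_y^{-1/2}$, the function $V$ of Appendix B is
$$V(z)=\tfrac12z^2+\tfrac n2(sz)^3\int_0^1(1-w)^2b'''(\hat\eta_y+wsz)\,dw.$$
It depends on $\theta$ only through $(\hat\eta_y,\log s)$. On $|\operatorname{Im}\eta|\le1$, each $|b^{(j)}|$ with $j\ge2$ is bounded by a multiple of $|b''|$. So the first two derivatives of $V$ in $(\hat\eta_y,\log s)$ are at most $Cs|z|^3(1+s|z|)^2e^{s|z|}$.

By (B.1) and the bound $V(x)\ge s^2x^2/(2\sigma^2)$, the corresponding derivatives of $e^{-V}$ satisfy the conditions of Lemma 3. Using (C.2), for large $k$ and throughout $\Theta$,
$$|r_y|\le C\delta_y,\qquad\|\nabla r_y\|\le CU_y\delta_y/h_y,\qquad\|\nabla^2r_y\|\le CU_y^2\delta_y,\tag{C.3}$$
where
$$\delta_y=\min\Big\{e^{-c\min(k,\sqrt{kh_y})},\ \min_{j\le k}(Cj/h_y)^{j/3}\Big\}.$$
In particular $\delta_y\to0$ uniformly as $k\to\infty$.

**The exact likelihood.** The posterior of $\eta$ is $\sigma^{-2}$-strongly log-concave, so the moments of $\eta-\hat\eta_y$ under it are bounded. It follows that $U_y\le C+\mathbb E(|\eta|\mid y)$, and $U_Y$ has moments bounded uniformly in $n$. The first three derivatives of $\log p_y$ are polynomials in posterior moments of $\eta$. They are therefore bounded on $\Theta$ by $CU_y^6$.

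Next take $n=2$. A nonzero difference of two normal densities changes sign at most twice, as does a nonzero directional derivative of a normal density. Some quadratic polynomial in $b'(\eta)$ has the same sign pattern. Hence $\theta\mapsto(\mathbb Eb',\mathbb Eb'^2)$ is injective with nonsingular derivative, and the Kullback–Leibler divergence between two parameters in $\Theta$ is at least $c$ times their squared distance. Keeping only two of $n$ responses cannot increase this divergence. The bound therefore holds for every $n$, and $I_n\succeq cI$.

These envelopes give uniform laws of large numbers for the log-likelihood ratio and its Hessian. They also give Lyapunov's condition for the score. Consistency and asymptotic normality of $\hat\theta$ follow by the usual Taylor expansion.

**The approximate likelihood.** By (C.3), the average log-likelihood and its Hessian are approximated with uniform error $o_p(1)$. Thus $\tilde\theta_k$ is consistent, and the claim about the observed information holds. At $\hat\theta$, the approximate score equals
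$$\sum_i\nabla r_{Y_i}(\hat\theta)=\sum_i\nabla r_{Y_i}(\theta)+o_p(\sqrt m)=mB_k+o_p(\sqrt m).$$
The last step uses $\mathbb E\|\nabla r_Y\|^2\to0$. Expanding the approximate score between $\hat\theta$ and $\tilde\theta_k$ completes the proof. ∎

## Appendix D. Proof of Proposition 1

**Upper bound.** For a binomial variable with success probability $\mu$ and an integer $j\ge1$,
$$\mathbb E(1+Y)^{-j}\le j!\,\mathbb E\{(Y+1)\cdots(Y+j)\}^{-1}\le j!(n\mu)^{-j}.$$
Apply this to $Y$ and to $n-Y$, and average over $\eta$. By (C.1),
$$\mathbb Eh_Y^{-j}\le(Cj)^jn^{-j}e^{\sigma^2j^2/2}.\tag{D.1}$$
For $k\ge3q$, (C.3) gives $\|B_k\|\le C\ell(Cq)^q\,\mathbb Eh_Y^{-q}$. This is the required upper bound, because $q\log q=o(q\ell)$.

**The sign of the error.** Let $k=3q$, and choose $\varepsilon>0$ with $\sigma^2q\le(1-4\varepsilon)\ell$ eventually. Consider the set
$$\mathcal Y=\{y:\ |\hat\eta_y|\ge\sigma^2q/4,\ h_y\ge n^\varepsilon\}.$$
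Let a dot denote $\partial_\sigma$, and put $s=h_y^{-1/2}$. Write $e^{-V}=\sqrt{2\pi}\,\phi g$, where
$$g(z)=\exp\Big(-\sum_{j\ge3}c_jz^j\Big),\qquad c_j=nb^{(j)}(\hat\eta_y)s^j/j!.$$
On $\mathcal Y$ we have $|c_3|\sim s/6$. By (C.2), the logarithmic derivatives of $|b'''(\hat\eta_y)|$ and of $h_y$ are both asymptotic to $-2|\hat\eta_y|/(\sigma^3h_y)$. Hence
$$\dot c_3/c_3\sim|\hat\eta_y|/(\sigma^3h_y)>0.$$
Cauchy's estimate gives $|c_j|\le|c_3|(Cs)^{j-3}$ and $|\dot c_j|\le|\dot c_3|(Cs)^{j-3}$.

The coefficient of $z^D$ in $\dot g$ is a sum over the number $a\le D/3$ of factors taken from the exponent. With $e=D-3a$, the $a$th term is at most
$$\frac{\dot c_3}{c_3}\,\frac{|c_3|^a}{(a-1)!}\,(CDs)^e.$$
We have $R_k(z^D\phi)=0$ for $D<2k$, and $R_k(z^{2k}\phi)=k!$. By (2.1) and the three-term recurrence,
$$|R_k(z^D\phi)|\le k!(Ck^{3/2})^{D-2k}\qquad(2k\le D\le4k).$$
The term with $D=2k$ and $e=0$ contributes exactly
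$$\mu_y=\frac{k!\,c_3^{2q}}{(2q-1)!}\,\frac{\dot c_3}{c_3}$$
to $R_k(\dot g\phi)$. Each other term with $2k\le D<4k$ contributes at most $\mu_y(Ck^2s^{1/3})^{D-2k+e}$. Since $k\le C\ell$ and $s\le n^{-\varepsilon/2}$, these terms sum to $o(\mu_y)$. The Taylor remainder is also $o(\mu_y)$, by Lemma 3(b) with $j=2k$.

The same expansion gives $R_k(g\phi)=O\{k!c_3^{2q}/(2q)!\}$. Moreover $\int g\phi\asymp1$ and $\int\dot g\phi=O(\dot c_3/c_3)$. Differentiating the relative error $-R_k(g\phi)/\int g\phi$ therefore gives
$$-\dot r_y\ge c\mu_y\ge c^qh_y^{-q-1}\qquad(y\in\mathcal Y).\tag{D.2}$$

**Lower bound.** With probability at least $e^{-\sigma^2q^2/2-Cq}$, we have $|\eta+\sigma^2q|\le1$ and $Y$ is within a factor two of its conditional mean. On this event $Y\in\mathcal Y$ and $h_Y\asymp ne^{-\sigma^2q}$. By (D.2), the set $\mathcal Y$ contributes at least
$$n^{-q-1}e^{\sigma^2q^2/2-Cq}\tag{D.3}$$
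to $-\mathbb E\dot r_Y$.

By (C.1) and (C.3), the counts with $|\hat\eta_y|<\sigma^2q/4$ contribute at most $(Cq)^{q+1}n^{-q-1}e^{\sigma^2q(q+1)/4}$ in absolute value. This is negligible against (D.3). The counts with $h_y<n^\varepsilon$ contribute at most
$$C\ell(Cq)^qn^{\varepsilon j}\,\mathbb Eh_Y^{-q-1-j}$$
for any $j\ge0$. Take $j=\lfloor\varepsilon\ell/\sigma^2\rfloor$. By (D.1), the ratio of this bound to (D.3) is at most $\exp\{-2\varepsilon j\ell+O(\ell\log\ell)\}\to0$. ∎

## Appendix E. Proof of Proposition 2

By symmetry, assume $\beta<0$. Put
$$h=h_0,\qquad\omega_y=2\sqrt{\nu h_y},\qquad\Delta_y=2\sqrt{\nu/h_y},\qquad\omega=\omega_0.$$
Then $h\asymp\ell$, $\omega\ge c\ell^2$ and $\omega\to\infty$. Passing to subsequences, we may assume that $n$ is constant or tends to infinity, and that $\omega/n\to\rho\in[0,\infty]$. In part (1), $\rho=0$.

### E.1 Reduction to groups with few successes

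The mode increases in $y$ and in $\beta$. Hence
$$\hat\eta_0(\beta)<\hat\eta_y(\beta)\le-\hat\eta_0(-\beta)<-\hat\eta_0(\beta)\qquad(y\ge1).$$
So $h=h_{\min}$, and the minimum is attained only at $y=0$.

By (C.1) and (C.3), counts with $\min(y,n-y)>K\ell$ contribute at most $e^{-c\sqrt K\omega}$ to $B_k$. We fix $K$ large enough for this to be negligible in all that follows.

A count $y>n/2$ corresponds to the count $n-y$ in the model with intercept $-\beta$. We call such terms *reflected*. It remains to consider original and reflected terms with $y\le\min(K\ell,n/2)$. For these, $h_y\asymp h$ and $e^{\hat\eta_y}\asymp h/n$.

Every such term other than the original $y=0$ has $h_y-h\ge c(1+y)$. For constant $n$ this follows from the strict minimum. For $n\to\infty$ it follows from $\partial_yh_y=\sigma^2\partial_\beta h_y=nb'''(\hat\eta_y)/h_y\to1$. Consequently
$$\omega_y-\omega\ge c(1+y)\sqrt\omega.\tag{E.1}$$

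Let a dot denote differentiation in a direction $\dot\theta$ with $\|\dot\theta\|\le\omega^C$. The adapted points move with velocity
$$\upsilon_y(\eta)=\dot{\hat\eta}_y-(\eta-\hat\eta_y)\dot h_y/(2h_y).$$
Define
$$G_y=F_yP_y,\qquad P_y=\dot F_y/F_y-\dot p_y/p_y+\upsilon_y'+\upsilon_y(\log F_y)'.$$
Then $\int G_y=0$, and the adapted rule applied to $G_y$ is $p_y$ times the derivative of $\tilde p_y/p_y$. If $\mathcal R_y$ denotes the integral of $G_y$ minus its adapted quadrature, then
$$p_y\dot r_y=-\{1+o(1)\}\mathcal R_y.\tag{E.2}$$

Let $E_y$ and $M_y$ be $E$ and $M$ evaluated at $\sqrt{h_y}(\eta-\hat\eta_y)$, and put $u=\hat\eta_y-\operatorname{Re}\eta$. On the paths used below, (A.3) gives
$$|M_y|\le C\exp\Big(-\omega_y\operatorname{Im}\eta\,\sqrt{1-u^2/\Delta_y^2}\Big)\le C\exp\big(-\omega_y\operatorname{Im}\eta+Cu^2h^2/\omega\big).\tag{E.3}$$

### E.2 The path of integration

The function $\mathcal S(\eta)=i\omega\eta-nb(\eta)$ has a saddle point $\eta_*$ with
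$$e^{\eta_*}=\frac{i\omega}{n-i\omega},\qquad\tau:=\operatorname{Im}\eta_*=\frac\pi2+\arctan\frac\omega n,\qquad\operatorname{Re}\mathcal S(\eta_*)=-\Psi_n(\omega).$$
Also $|\eta_*-\hat\eta_y|\le C\log\omega$.

If $\rho=\infty$, we integrate along the horizontal line through $\eta_*$ and call this line the *core*. On it $|e^{\mathcal S}|\le e^{-\Psi_n(\omega)}$.

If $\rho<\infty$, the core is the segment $\eta_*+(1-i)w$, $|w|\le\delta$, for a small fixed $\delta$. We continue it by horizontal rays to the left and right. On the segment,
$$\mathcal S-\mathcal S(\eta_*)=-\omega(1-i\omega/n)w^2+O(\omega|w|^3).\tag{E.4}$$
On a horizontal line, $|1+e^\eta|$ decreases until $e^{\operatorname{Re}\eta}=-\cos(\operatorname{Im}\eta)$ and then increases. Since $e^{\operatorname{Re}\eta_*}=-\cos\tau$, the modulus $|e^{\mathcal S}|$ is largest on each ray at its finite end. Thus
$$|e^{\mathcal S}|\le e^{-\Psi_n(\omega)-c\omega}\quad\text{on the rays}.\tag{E.5}$$

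We apply Lemma 2 to this path, cutting it by vertical sides at $|u|=\{1-\varepsilon+o(1)\}\Delta_y$. We first bound everything outside the core.

*In part (2)*, we have $\ell^2=o(\omega)$ and $\Delta_y^2/\omega\to\infty$. By (E.3), on the rays,
$$|G_yM_y|\le|e^{\mathcal S}|\exp\{o(\omega)-c|\eta|^2\}.$$
The sides and tails are $O(e^{-c\Delta_y^2})$. So the total outside the core is at most $e^{-\Psi_n(\omega)-c\omega}$.

*In part (1)*, put $\mathcal L=\ell^2/\sigma^2$, $g=\sigma^2h_y/\ell$ and $T_g=x\sqrt g+x^2/(2g)$. We have $\hat\eta_y=-\ell+O(\log\ell)$ and $h_y=y+\ell/\sigma^2+O(\log\ell)$. Therefore $\omega_y\sim x\sqrt g\,\mathcal L$ and $\Delta_y\sim x\ell/\sqrt g$. For $u=\sqrt w\,\Delta_y$ with $w\ge0$ bounded, direct substitution gives
$$-\log|F_y|=\mathcal L\big\{\tfrac12+x\sqrt{gw}+x^2w/(2g)+o(1)\big\}.\tag{E.6}$$
The left ray has height at least $\pi/2+\delta$. Using (E.3), $\sqrt w\ge w$ and $\sqrt{1-w}\ge1-w$, we obtain on its part with $u\ge0$
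$$-\log|G_yM_y|\ge\mathcal L\big\{\tfrac12+wT_g+(1-w)(\pi/2+\delta)x-o(1)\big\}.\tag{E.7}$$

On the parts of the rays with $-\sqrt\ell\le u\le0$, we have $|G_yM_y|\le|e^{\mathcal S}|e^{-\mathcal L/2+o(\mathcal L)}$, and (E.5) applies. For $u\le-\sqrt\ell$, the height is at most $\pi/2-\delta/2$, so $|F_y|\le\exp(-ce^{\sqrt\ell})$. This also handles the right side and the right tail. The left side and left tail are bounded by (E.6) and the log-concavity of $F_y$.

The total outside the core is therefore at most
$$\exp\Big[-\mathcal L\Big\{\tfrac12+\min\big((1-\varepsilon)^2T(x),\ \pi x/2+c\big)-o(1)\Big\}\Big].\tag{E.8}$$

### E.3 The contribution of the core

Let $Z=(F_0E_0)(\eta_*)$. By (A.1),
$$\log|Z|=-\Psi_n(\omega)-(\operatorname{Re}\eta_*-\beta)^2/(2\sigma^2)+O(\log^2\omega).\tag{E.9}$$
This equals $-\mathcal L\{\frac12+\pi x/2+o(1)\}$ in part (1), and $-\{1+o(1)\}\Psi_n(\omega)$ in part (2).

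**Choice of direction.** The parameter is recovered from $(\hat\eta_0,h)$ through
$$\sigma^{-2}=h-nb''(\hat\eta_0),\qquad\beta=\hat\eta_0+\sigma^2nb'(\hat\eta_0).$$
So for any real unit vector $(\alpha_1,\alpha_2)$ there is a direction with $\|\dot\theta\|\le\omega^C$ and
$$\upsilon_0(\eta)=\alpha_1+\alpha_2(\eta-\operatorname{Re}\eta_*).$$
In this direction, $\dot F_0/F_0-\dot p_0/p_0$ is a quadratic polynomial with posterior mean zero. Its first two derivatives at $\hat\eta_0$ are $O(h\log\omega)$. Hence, on the core,
$$P_0=-nb'(\eta)\upsilon_0(\eta)+o(\omega)(1+|\eta-\eta_*|^2).\tag{E.10}$$
We claim that there is a number $J$, independent of $(\alpha_1,\alpha_2)$, such that
$$\int_{\rm core}G_0M_0\,d\eta=J\{\alpha_1+i\tau\alpha_2+o(1)\},\qquad|J|\asymp\sqrt{\min(\omega,n)}\,|Z|.\tag{E.11}$$
On the core, $M_0=E_0\{1+o(1)\}$ uniformly.

**The case $\rho<\infty$.** By (A.1), $F_0E_0$ equals $e^{\mathcal S+\mathcal S_1}\{1+O(1/k)\}$ on the segment, where $\mathcal S_1'=O(\sqrt\omega)$ and $\mathcal S_1''=O(\log\omega)$. Pass to a subsequence on which $(1-i)\mathcal S_1'(\eta_*)/\sqrt\omega\to\kappa$. Substitute $w=\lambda/\sqrt\omega$ in (E.4). Since $nb'(\eta_*)=i\omega$, dominated convergence gives (E.11) with
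$$J=-i(1-i)\sqrt\omega\,Z\int e^{-(1-i\rho)\lambda^2+\kappa\lambda}\,d\lambda.$$
This Gaussian integral is nonzero. The same argument gives $\int_{\rm core}|F_0E_0|\le C|Z|$.

**The case $\rho=\infty$.** Parametrize the core by $e^\eta=e^{\eta_*}(1+nw/\omega)$, with $w>-\omega/n$. Then
$$e^{\mathcal S-\mathcal S(\eta_*)}=(1+nw/\omega)^{i\omega}(1+iw)^{-n},\qquad nb'(\eta)\,d\eta=\frac{in\,dw}{1+iw}.$$
Now $\eta_*=O(1)$ and $h^2\ell^2/\omega\to0$. By (A.1) and (E.3), the factor $F_0E_0e^{-\mathcal S}$, divided by its value at $\eta_*$, is at most $Ce^{-c|\eta|^2}$. It tends to one when $\sqrt n\,w$ is fixed.

Dominated convergence, in $w$ for constant $n$ and in $\sqrt n\,w$ otherwise, gives (E.11) with
$$J=-inZ\int e^{inw}(1+iw)^{-n-1}\,dw=-2\pi i\,Z\,\frac{n^{n+1}e^{-n}}{n!}.$$
The remainder in (E.10) contributes $o(|J|)$. Indeed $n\ge2$, so $\int|1+iw|^{-n}e^{-c|\eta|^2}|d\eta|=O(\sqrt n/\omega)$, as one sees by splitting at $w=-\omega/(2n)$.

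**The other terms.** When $\rho<\infty$, (A.1) and (E.3) give on the segment
$$|G_yM_y|\le|F_0E_0|\,\omega^{C}(C\omega)^y\exp\{-(\omega_y-\omega)+C\log^2\omega\}.$$
This includes reflected terms, because their normal factor is at most a constant times the original one when $\beta<0$ and $\operatorname{Re}\eta\le\delta$. When $\rho=\infty$, integrating (E.3) against the normal factor gives
$$\int_{\rm core}|G_yM_y|\le|Z|\,\omega^C\exp\{Cy\ell-(\omega_y-\omega)\},$$
and $\ell=o(\sqrt\omega)$. In either case, (E.1) shows that all terms other than the original $y=0$ total at most $e^{-c\sqrt\omega}|Z|$.

**Conclusion.** In every direction, the cores contribute at most $\omega^C|Z|$. Together with Section E.2 and (E.9), this proves both upper bounds, on letting $\varepsilon\downarrow0$ in (E.8).

Now choose $(\alpha_1,\alpha_2)$ so that $J(\alpha_1+i\tau\alpha_2)$ is real. Its modulus is at least $|J|$. In part (2), and in part (1) when $x>(\pi/3)^3$ and $\varepsilon$ is small, everything outside the cores is $o(|J|)$. Thus $\|B_k\|\ge\omega^{-C}|Z|$, which proves the lower bound in these cases.

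### E.4 Mass beyond the outermost point

It remains to prove the lower bound in part (1) when $T(x)<\pi x/2$. We differentiate in $\sigma$, so reflected terms have the same form as original ones. We show that the leading parts of all the $\mathcal R_y$ are positive.

Put $\zeta=\hat\eta_y-\eta$, and consider the complex disc $|\zeta-\Delta_y|\le\frac34\Delta_y$. There $ne^\eta=O(e^{-c\ell})$. By (C.2) and the bounded posterior moments,
$$\frac{\dot F_y}{F_y}-\frac{\dot p_y}{p_y}=\frac{2\ell\zeta+\zeta^2}{\sigma^3}+o(\ell^2),\qquad\upsilon_y=-\frac{\zeta}{\sigma g}+o(\ell),\qquad(\log F_y)'=\frac{g\ell+\zeta}{\sigma^2}+o(\ell).$$
Therefore
$$P_y=\sigma^{-3}\zeta\{\ell+\zeta(1-1/g)\}+o(\ell^2).$$
Since $g\ge1-o(1)$, we have $|P_y|\asymp\ell^2$ on the disc, and $P_y>0$ on its real diameter.

Let $\mathcal G(z)=G_y(\hat\eta_y+z/\sqrt{h_y})$, so that $\mathcal R_y=h_y^{-1/2}R_k\mathcal G$. On the disc $|z+2\sqrt\nu|\le\frac54\sqrt\nu$,
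$$\log|\mathcal G|=O(\ell^2),\qquad(\log\mathcal G)'=O(\sqrt\ell),\qquad(\log\mathcal G)''=O(1/\ell).\tag{E.12}$$
Recall that $\sqrt\nu\asymp\ell^{3/2}$. We call a quantity *negligible* if it is $O(e^{-c\ell^{5/2}})$.

**A positive normal mixture.** Let $\mathcal I=[-3\sqrt\nu,-\sqrt\nu]$, and define
$$\mathcal G^\circ(\lambda)=\int_{|w|\le\ell^{5/4}}\mathcal G(\lambda+iw)\phi(w)\,dw,\qquad\mathcal H(z)=\int_{\mathcal I}\mathcal G^\circ(\lambda)\phi(z-\lambda)\,d\lambda.$$
For $\lambda\in\mathcal I$, shift $w$ by $i\kappa$, where $\kappa=(\log\mathcal G)'(\lambda)$. The end segments are negligible, and (E.12) gives
$$\mathcal G^\circ(\lambda)=\mathcal G(\lambda-\kappa)e^{\kappa^2/2}\{1+o(1)\}=\mathcal G(\lambda)e^{O(\ell)}>0.$$

Applying (2.1) to $e^{\lambda z}$ shows that $R_k\{\phi(\cdot-\lambda)\}\ge0$ for every real $\lambda$. By (2.2), this quantity exceeds $\frac12$ when $\lambda\le-2\sqrt\nu-\ell$. Hence, by (E.6) and (E.12),
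$$R_k\mathcal H\ge\frac12\int_{-3\sqrt\nu}^{-2\sqrt\nu-\ell}\mathcal G^\circ\ge\exp\big[-\mathcal L\{\tfrac12+T_g+o(1)\}\big].\tag{E.13}$$

**The difference $\mathcal G-\mathcal H$.** Suppose $-2.8\sqrt\nu\le\operatorname{Re}z\le-1.2\sqrt\nu$ and $|\operatorname{Im}z|\le\pi\sqrt{h_y}$. Shift $\lambda$ by $i\operatorname{Im}z$ in the definition of $\mathcal H$. Up to a negligible error, $\mathcal H(z)$ is then the integral of $\mathcal G(z+\lambda+iw)\phi(\lambda)\phi(w)$ over the disc $\lambda^2+w^2\le\ell^{5/2}$. By the mean value property, $\mathcal G(z)-\mathcal H(z)$ is negligible.

For other values of $\operatorname{Re}z$ we use
$$|\mathcal H(z)|\le e^{O(\ell)}\sup_{\lambda\in\mathcal I}\mathcal G(\lambda)e^{-(\operatorname{Re}z-\lambda)^2/2}.$$
This is at most $e^{O(\ell)}\mathcal G(\operatorname{Re}z)$ when $-1.2\sqrt\nu\le\operatorname{Re}z\le-0.8\sqrt\nu$, and is negligible further to the right.

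Apply Lemma 2 to $\mathcal G-\mathcal H$ along the path of Section E.2, now with $X=1.5\sqrt\nu+O(1)$. The parts are bounded as follows.

- The vertical sides and the right tail are negligible.
- The core and the parts of the rays with $u\le0$ contribute at most $\exp[-\mathcal L\{\frac12+\pi x/2-o(1)\}]$.
- The rest of the left ray is negligible except where $w\le0.36$, and there (E.7) applies.
- The left tail is negligible up to $w=1.96$. Beyond that point it is bounded by (E.6) at $w=1.96$.

Since $T_g\ge T(x)-o(1)$ and $\pi x/2>T(x)$, it follows that
$$|R_k(\mathcal G-\mathcal H)|\le\exp\big[-\mathcal L\{\tfrac12+T(x)+c\}\big].\tag{E.14}$$

Finally, sum (E.2) over the $O(\ell)$ remaining terms. The contributions (E.13) all have the same sign. For $K$ large, some count has $T_g=T(x)+o(1)$, and its contribution dominates the sum of the errors (E.14). Therefore
$$\|B_k\|\ge\exp\big[-\mathcal L\{\tfrac12+T(x)+o(1)\}\big],$$
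which completes the proof. ∎
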